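\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{con}[lem]{Construction}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Dn}{\Delta^{\mathrm{num}}}
\newcommand{\Dh}{\widehat{\Delta}}

\title[From polygons to Newton-Okounkov bodies on IHS manifolds]{From polygons to Newton-Okounkov bodies on irreducible holomorphic symplectic manifolds}
\author{Claude}
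\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a prime divisor on a projective irreducible holomorphic symplectic manifold of dimension $2n\geq 4$. Denisi attached to every big $\R$-divisor $D$ a polygon $\Dn_E(D)$, whose area computes the volume of the classical Newton-Okounkov bodies of $D$. We show that the polygon also governs their shape. There is a sequence of flags, starting with $E$ and independent of $D$, along which the $2n$-dimensional bodies of all big divisors converge, after volume-preserving linear changes of coordinates, to explicit bundles of simplices over the polygons. The passage to the limit is in general unavoidable. The polygon itself is, up to scaling the axes, both a face and a projection of a classical Newton-Okounkov body.
\end{abstract}

\maketitle

\paragraph{\textbf{Conventions}} We work over $\mathbf{C}$, and varieties are irreducible. A \emph{modification} is a birational morphism from a smooth projective variety. Pull-backs by modifications are omitted from the notation.

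\section{Introduction}

An admissible flag on a projective variety $Y$ of dimension $d$ is a chain of subvarieties
\[
F_\bullet=\{Y=F_0\supset F_1\supset\dots\supset F_d\},
\]
where $F_i$ has codimension $i$ and is smooth at the point $F_d$. By taking successive orders of vanishing along the flag, Lazarsfeld-Musta\c{t}\u{a} \cite{LM} and Kaveh-Khovanskii \cite{KK} turn each big divisor $D$ into a convex body $\Delta_{F_\bullet}(D)\subset\R^d$, its Newton-Okounkov body. The Euclidean volume of this body is $\vol(D)/d!$ for every flag. Its shape is much harder to find. On a smooth surface it is a polygon, which is read off from the Zariski decompositions of the divisors $D-tF_1$ (\cite[Theorem 6.4]{LM}, \cite{KLM}). In higher dimension it need not be a polytope, even for ample divisors \cite{KLM}.
\medskip

An irreducible holomorphic symplectic (IHS) manifold is a compact K\"ahler manifold $X$ with trivial fundamental group whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. Write $\dim X=2n$. The second cohomology of $X$ carries the Beauville-Bogomolov-Fujiki form $q_X$, which satisfies the Fujiki relation $\int_X\alpha^{2n}=c_X\,q_X(\alpha)^n$ for a constant $c_X>0$. Our reference for these manifolds is \cite{GHJ}. A prime divisor $E$ is \emph{exceptional} if $q_X(E)<0$.
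\medskip

Denisi \cite{Den} used $q_X$ to carry the formula for surfaces over to a projective IHS manifold $X$. Let $E$ be a prime divisor, and let $D=P(D)+N(D)$ be the divisorial Zariski decomposition of a big $\R$-divisor. Put $D_t:=D-tE$. Let $\nu_E(D)$ be the coefficient of $E$ in $N(D)$, and $\mu_E(D)$ the largest $t$ such that $D_t$ is pseudo-effective. Set
\[
\Dn_E(D):=\{(t,y)\in\R^2\;|\;\nu_E(D)\leq t\leq\mu_E(D),\ 0\leq y\leq q_X(P(D_t),E)\}.
\]
(We let $t$ start at $\nu_E(D)$, as in the proof of \cite[Theorem 2]{Den}.) By \cite[Theorem 1]{Den}, this set is a convex polygon of area $q_X(P(D))/2$. Consequently, for any flag,
\begin{equation}\label{eq:den}
(2n)!\cdot\vol_{\R^{2n}}(\Delta_{F_\bullet}(D))=2^nc_X\cdot\vol_{\R^2}(\Dn_E(D))^n .
\end{equation}

The polygon is defined by a numerical formula, and the only link established in \cite{Den} with the classical bodies of $X$ is the equality of numbers \eqref{eq:den}. Our main result promotes \eqref{eq:den} to a statement about the bodies themselves, with no further hypothesis on $X$, $E$ or $D$. The case $n=1$ is covered by \cite[Theorem 6.4]{LM}, so we assume $n\geq2$ throughout. Put $\kappa:=(c_X/(2n-1))^{1/(2n-2)}$, write $|u|:=\sum_iu_i$, and define
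\[
\Dh_E(D):=\Big\{(t,u,y)\in\R\times\R_{\geq0}^{2n-2}\times\R\;\Big|\;(t,y)\in\Dn_E(D),\ |u|\leq\kappa\sqrt{q_X(P(D_t))}\Big\}.
\]
The number $q_X(P(D_t))$ is twice the area of the part of the polygon lying to the right of $t$. Hence $\Dh_E(D)$ depends only on the polygon, on $n$ and on $c_X$.

\begin{maintheorem}\label{thm:1}
Let $E$ be any prime divisor on a projective IHS manifold $X$ of dimension $2n\geq4$. There exist admissible flags $F^k_\bullet$ $(k\geq1)$ on modifications of $X$, with $F^k_1$ the strict transform of $E$, and linear automorphisms $\Lambda_k$ of $\R^{2n}$ preserving the volume and the first coordinate, such that
\[
\lim_{k\to\infty}\Lambda_k\big(\Delta_{F^k_\bullet}(D)\big)=\Dh_E(D)
\]
in the Hausdorff metric, for every big $\R$-divisor $D$ on $X$.
\end{maintheorem}

The flags and the maps $\Lambda_k$ do not depend on $D$. Each flag is obtained by blowing up one curve in $E$, and $\Lambda_k$ is a fixed unimodular map followed by a diagonal one. Taking volumes in Theorem \ref{thm:1} gives back \eqref{eq:den}.

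If one only wants to see the polygon inside a classical body, a single flag on $X$ is enough.

\begin{maintheorem}\label{thm:2}
Let $X$ and $E$ be as in Theorem \ref{thm:1}. There exist an integer $a\geq1$, a number $b>0$ and an admissible flag $F_\bullet$ on $X$, with $F_1\in|aE|$, such that the following holds for every big $\R$-divisor $D$. The map
\[
p(v_1,\dots,v_{2n}):=(av_1,\,v_{2n}/b)
\]
sends $\Delta_{F_\bullet}(D)$ onto $\Dn_E(D)$, and it identifies the face $\{v_2=\dots=v_{2n-1}=0\}$ of $\Delta_{F_\bullet}(D)$ with $\Dn_E(D)$. If $E$ is exceptional, one can take $a=1$ and $F_1=E$.
\end{maintheorem}

One would like to obtain the whole of $\Dh_E(D)$ from a single flag as well. This is impossible in general, even for one divisor.

\begin{maintheorem}\label{thm:3}
Let $X$ and $E$ be as in Theorem \ref{thm:1}. Suppose that $X$ has a Lagrangian fibration, let $L$ be the pull-back of an ample divisor on the base, and assume $q_X(L,E)>0$. Put $D=lL+E$ with $l\gg0$. Then $D$ is big, and $\Lambda(\Delta_{F_\bullet}(D))\neq\Dh_E(D)$ for every admissible flag $F_\bullet$ on a modification of $X$ starting with the strict transform of $E$, and every linear automorphism $\Lambda$ preserving the first coordinate.
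\end{maintheorem}

\begin{rmk}
When $q_X(E)=0$, Theorem \ref{thm:2} uses the hyperk\"ahler SYZ conjecture, proved in the recent preprints \cite{EM} and \cite{OAI}. Nothing else in the paper depends on it. The polygon depends only on the class of $E$, so passing to a member of $|aE|$ merely rescales it. We do not know whether Theorem \ref{thm:2} holds with $F_1=E$ for every non-exceptional $E$.
\end{rmk}

To prove Theorem \ref{thm:1} we look for a curve in $E$ with two properties: its class is almost proportional to $q_X(E,-)$, and no divisor vanishes along it to a much higher order than a count of parameters predicts. The second property is of Nagata type; for linear subspaces of projective space such questions were raised in \cite{DHST}. We reduce it to an inequality between volumes and degrees on $E$. That inequality holds because the holonomy group $\mathrm{Sp}(n)$ of a Ricci-flat metric acts transitively on hyperplanes.

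Several ideas come from earlier work. Boucksom \cite{Bou} used the positivity of $(\sigma\bar\sigma)^{n-1}$ to describe the divisorial Zariski decomposition. Deriving inequalities of intersection numbers from Yau's theorem is a method of Demailly \cite{Dem}, developed further by Popovici \cite{Pop}. Proposition \ref{prop:ci} is a uniform variant of results of Boucksom-Demailly-P\u{a}un-Peternell \cite{BDPP} and Lehmann-Xiao \cite{LX}, and it starts from the extremal problem used in \cite{LX}. Jow \cite{Jow} computed restricted volumes along very general complete intersection curves and read them off Newton-Okounkov bodies. His idea is behind Theorem \ref{thm:2} and one step of Lemma \ref{lem:one}.

\section*{Organisation of the paper}
\begin{enumerate}
\item Section \ref{sec:prel} fixes the notation and lists the results we quote.
\item Section \ref{sec:ineq} proves the volume inequality on prime divisors.
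\item Section \ref{sec:curves} bounds multiplicities along curves, on any smooth projective variety of dimension at least three.
\item Section \ref{sec:limit} contains the proof of Theorem \ref{thm:1}.
\item Section \ref{sec:single} contains the proofs of Theorems \ref{thm:2} and \ref{thm:3}.
\item Section \ref{sec:ex} computes two examples.
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

We fix a projective IHS manifold $X$ of dimension $2n\geq4$ and a prime divisor $E$ on it. We write $q=q_X$ and $e:=2n-1=\dim E$. A \emph{class} on a smooth projective variety $Y$ is an element of $N^1(Y)_\R$, and $L\preceq L'$ means that $L'-L$ is pseudo-effective.

\subsection{Volumes}
Let $Y$ be smooth and projective of dimension $d$. For (V1)--(V3) see \cite[Sections 2.2 and 11.4]{Laz}, and for (V4) see \cite[Theorem B, Corollary 2.15]{ELMNP}.
\begin{enumerate}[label=(V\arabic*)]
\item The volume is continuous and non-decreasing for $\preceq$. It is preserved by pull-back under a modification and does not decrease under push-forward. The function $\vol^{1/d}$ is concave on the pseudo-effective cone.
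\item (Fujita approximation.) If $L$ is big, $\vol(L)$ is the supremum of $A^d$ over the ample $\Q$-divisors $A\preceq L$ on modifications of $Y$.
\item If $A$ and $B$ are nef, then $\vol(A\pm B)\geq A^d\pm d\,A^{d-1}\cdot B$.
\item Let $M$ be a big $\Q$-divisor, and $C$ an irreducible curve not contained in the augmented base locus $\mathbf{B}_+(M)$. For $k$ sufficiently divisible, let $\rho_k$ be the rank of $H^0(Y,kM)\to H^0(C,kM|_C)$. Let $d_k$ be the number of points outside the base locus at which a general member of $|kM|$ meets $C$. Then $\rho_k/k$ and $d_k/k$ converge to the same limit.
\end{enumerate}

\subsection{Divisorial Zariski decompositions}
Let $M$ be a big class on $Y$. Its negative part $N(M)$ is the coefficientwise infimum of the effective $\R$-divisors of class $M$, and $P(M):=M-N(M)$. The map $N$ is homogeneous and subadditive, $P$ is continuous on the big cone, and $\vol(P(M))=\vol(M)$. If $M$ is a $\Q$-divisor, $N(M)$ is the limit of $\frac1k\mathrm{Fix}|kM|$. See \cite[Sections 3 and 5]{Bou} and \cite[Chapter III]{Nak}.

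On $X$, numerical and $\Q$-linear equivalence of $\Q$-divisors agree, and the following holds by \cite[Section 4]{Bou}. Distinct prime divisors have non-negative $q$-product, so there are at most countably many exceptional ones. The positive part $P(D)$ is \emph{$q$-nef}, that is, it has non-negative $q$-product with every prime divisor. The components of $N(D)$ are exceptional and orthogonal to $P(D)$. The decomposition is rational if $D$ is, and $\vol(D)=c_X\,q(P(D))^n$.

By \cite[Theorem 1.2]{MZ}, an effective $q$-nef $\Q$-divisor $P$ becomes nef on some projective IHS manifold $X_P$ birational to $X$. We fix one such $X_P$ for each class. The map $X\dashrightarrow X_P$ is an isomorphism in codimension one. It induces a Hodge isometry on $H^2$, and the two manifolds have the same Fujiki constant (see \cite[Part III]{GHJ}).

\begin{defn}
A \emph{test divisor} is a big and $q$-nef $\Q$-divisor $P$ with $q(P,E)>0$. We denote by $\cG(P)$ the set of effective $\Q$-divisors $G\sim_\Q P$ whose support does not contain $E$.
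\end{defn}

We scale $\sigma$ so that $q(\alpha,\alpha')=\int_X\alpha\alpha'(\sigma\bar\sigma)^{n-1}$ for all $(1,1)$-classes. By the Fujiki relation, the same formula then holds on every $X_P$. On a modification $j\colon Y\to E$ we consider the closed semipositive $(e-1,e-1)$-form
\[
\gamma:=j^*(\sigma\wedge\bar\sigma)^{n-1}.
\]
It is non-negative on pseudo-effective classes. Let $P$ be a test divisor. If the induced map $j_P\colon Y\dashrightarrow X_P$ is a morphism, we put $P_Y:=j_P^*P$. Computing on $X_P$, we find
\begin{equation}\label{eq:PY}
\gamma\cdot P_Y=q(P,E),\qquad P_Y^{\,e}=c_X\,q(P)^{n-1}q(P,E).
\end{equation}
In particular $P_Y$ is big and nef.

\subsection{Newton-Okounkov bodies}
Let $F_\bullet$ be an admissible flag on a modification of $X$. Its \emph{centre} $x\in X$ is the image of the point $F_{2n}$. The flag assigns a vector $v(G)\in\R^{2n}_{\geq0}$ to every effective $\R$-divisor $G$ on $X$. This vector is linear in $G$ and depends only on the germ of $G$ at $x$. For a big $\R$-divisor $D$, the body $\Delta_{F_\bullet}(D)$ is the closure of $\{v(G)\;|\;0\leq G\equiv D\}$. It is compact and convex, of volume $\vol(D)/(2n)!$ (see \cite{LM}, and \cite{CHPW} for real coefficients).

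\begin{lem}\label{lem:red}
Let $G\equiv D$ be effective, with $D$ big, and let $t$ be the coefficient of $E$ in $G$. Let $D'$ be a $\Q$-divisor such that $D'-D_t$ is ample. Then $\nu_E(D)\leq t\leq\mu_E(D)$, and $P(D')$ is a test divisor. Suppose moreover that the centre $x$ of $F_\bullet$ lies on $E$ and on no exceptional prime divisor other than $E$. Then $v(G)-t\,v(E)$ is a convex combination of vectors $v(G')$ with $G'\in\cG(P(D'))$.
\end{lem}

\begin{proof}
The bounds on $t$ follow from the definitions. The divisor $G_0:=G-tE$ is effective and does not contain $E$. Since $D'-G_0$ is ample, $D'$ is big and $N(D')\leq G_0$. Therefore
\[
q(P(D'),E)=q(G_0-N(D'),E)+q(D'-G_0,E)>0 .
\]
The components of $N(D')$ are exceptional and different from $E$, so they miss $x$. Choose an effective $A\equiv D'-G_0$ missing $x$. Then $G_0-N(D')+A$ is effective of class $P(D')$, does not contain $E$, and equals $G_0$ near $x$. The effective divisors of a given rational class, supported on a given finite set of prime divisors, form a rational polytope. Hence $G_0-N(D')+A$ is a convex combination of elements of $\cG(P(D'))$.
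\end{proof}

\section{Bounding volumes on prime divisors}\label{sec:ineq}

By \eqref{eq:PY}, the ratio $\vol(L)/(\gamma\cdot L)$ equals $c_X\,q(P)^{n-1}$ for $L=P_Y$. We show that no smaller class has a larger ratio.

\begin{prop}\label{prop:hk}
Let $P$ be a test divisor, and $Y$ a modification of $E$ on which $P_Y$ is defined. Every class $L$ on $Y$ with $0\preceq L\preceq P_Y$ satisfies
\[
\vol(L)\leq c_X\,q(P)^{n-1}\,(\gamma\cdot L).
\]
\end{prop}

\begin{proof}
Replacing $X$ by $X_P$, we may assume that $P$ is nef. Adding a small ample divisor and passing to the limit, we may assume that $P$ is ample. There is nothing to prove if $L$ is not big. By (V2) and the semipositivity of $\gamma$, we may then replace $Y$ by a modification and assume that $L$ is ample.

Let $\omega$ be the Ricci-flat K\"ahler form in the class of $P$ \cite{Yau}. The form $\sigma$ is parallel, and the holonomy group is $\mathrm{Sp}(n)$ \cite{Bea}. So there is a constant $\lambda>0$ such that each tangent space of $X$ has linear coordinates in which
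\[
\omega=i\sum_{k=1}^{2n}dz_k\wedge d\bar z_k,\qquad\sigma=\lambda\sum_{k=1}^ndz_{2k-1}\wedge dz_{2k}.
\]
Let $U\subset Y$ be the dense open set where $j\colon Y\to X$ is an immersion. The group $\mathrm{Sp}(n)$ is transitive on the unit sphere. Hence, at a point of $U$, we can choose the coordinates so that the tangent space of $Y$ is $\{z_{2n}=0\}$. Then
\[
j^*\sigma^{n-1}=(n-1)!\,\lambda^{n-1}\,dz_1\wedge\dots\wedge dz_{e-1}.
\]
Write $\omega$ also for $j^*\omega$. We conclude that there is a constant $c>0$, the same at all points of $U$, such that every real $(1,1)$-form $\alpha=i\sum\alpha_{kl}\,dz_k\wedge d\bar z_l$ on $Y$ satisfies
\begin{equation}\label{eq:point}
c\,\alpha\wedge\gamma=\alpha_{ee}\,\omega^e,\qquad
\alpha\wedge\theta=\frac{\alpha_{11}+\dots+\alpha_{e-1,e-1}}{e-1}\,\omega^e,
\qquad\text{where }\theta:=\frac{e\,\omega^{e-1}-c\,\gamma}{e-1}.
\end{equation}
Put $V:=\int_Y\omega^e$. Integrating \eqref{eq:point} with $\alpha=\omega$ and using \eqref{eq:PY}, we get $c=c_X\,q(P)^{n-1}$ and $\theta\cdot P_Y=V$. The form $\theta$ is closed. By \eqref{eq:point} it is semipositive on $U$, hence on $Y$. It is therefore non-negative on pseudo-effective classes, and so $\theta\cdot L\leq V$.

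Let $\Omega$ be a smooth positive volume form of mass $1$ on $Y$, and let $\varepsilon>0$. By \cite{Yau}, the class of $L$ contains a K\"ahler form $\alpha$ with
\[
\alpha^e=\frac{L^e}{V+\varepsilon}\,(\omega^e+\varepsilon\Omega).
\]
Define functions $f,g$ on $U$ by $c\,\alpha\wedge\gamma=f\omega^e$ and $\alpha\wedge\theta=g\,\omega^e$. Hadamard's inequality and the inequality of arithmetic and geometric means give
\[
\frac{L^e}{V+\varepsilon}\leq\det(\alpha_{kl})\leq\prod_{k=1}^e\alpha_{kk}\leq fg^{e-1}.
\]
We take $e$-th roots, integrate against $\omega^e$ and apply H\"older's inequality. This yields
\[
\frac{L^e}{V+\varepsilon}\,V^e\leq\Big(\int_Uf\omega^e\Big)\Big(\int_Ug\,\omega^e\Big)^{e-1}
=c\,(\gamma\cdot L)\,(\theta\cdot L)^{e-1}\leq c\,(\gamma\cdot L)\,V^{e-1}.
\]
Letting $\varepsilon\to0$, we obtain $L^e\leq c\,(\gamma\cdot L)$.
\end{proof}

The next statement lets us replace $\gamma$ by a family of algebraic curves, uniformly on all modifications.

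\begin{prop}\label{prop:ci}
Let $Y_0$ be a smooth projective variety of dimension $e\geq2$. Let $\beta$ be a linear form on $N^1(Y_0)_\R$ which is positive on non-zero pseudo-effective classes, and extend it to modifications of $Y_0$ by push-forward. For every $\eta>0$ there are a modification $Y\to Y_0$, a very ample divisor $H$ on $Y$ and a number $\lambda>0$ such that
\[
\lambda\,\beta(L)\leq H^{e-1}\cdot L\leq(1+\eta)\,\lambda\,\beta(L)
\]
for every nef class $L$ on every modification of $Y$.
\end{prop}

\begin{proof}
The slice $\{\beta=1\}$ of the pseudo-effective cone is compact. Hence $\vol/\beta^e$ attains its maximum at some big class $M$. Scale $M$ so that $\vol(M)=\beta(M)=:V$. By (V1), every class $\xi$ with $\beta(\xi)\geq0$ on a modification of $Y_0$ satisfies $\vol(\xi)\leq V(\beta(\xi)/V)^e$.

Let $0<\delta<1$. By (V2) there is an ample $\Q$-divisor $H_0\preceq M$ on a modification $Y$ with $H_0^e\geq(1-\delta^2)V$. Let $L$ be an ample class on a modification of $Y$, scaled so that $\beta(L)=\delta V$. By (V3), for both signs,
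\[
(1-\delta^2)V\pm e\,H_0^{e-1}\cdot L\leq\vol(H_0\pm L)\leq\vol(M\pm L)\leq V(1\pm\delta)^e .
\]
Since $(1\pm\delta)^e\leq1\pm e\delta+(2^e-1)\delta^2$, it follows that
\[
|H_0^{e-1}\cdot L-\beta(L)|\leq2^e\delta\,\beta(L).
\]
This inequality is homogeneous and continuous in $L$, so it holds for all nef classes. Now take $\delta$ small, and let $H$ be a very ample multiple of $H_0$.
\end{proof}

\section{Multiplicities along curves}\label{sec:curves}

In this section $Y$ is any smooth projective variety of dimension $e\geq3$, and $H$ is a very ample divisor on it. We put $\deg L:=L\cdot H^{e-1}$.

\subsection{Many general curves}
Choose a countable algebraically closed subfield $\mathbf{k}\subset\mathbf{C}$ over which $Y$, $H$ and divisors generating $N^1(Y)$ are defined. For $i\geq1$, let $C_i$ be the curve cut out by sections $s_{i,1},\dots,s_{i,e-1}$ of $H$. We require that the coordinates of all these sections, in a basis defined over $\mathbf{k}$, be algebraically independent over $\mathbf{k}$. Let $\mathbf{k}_i$ be the algebraic closure of the field generated over $\mathbf{k}$ by the coordinates belonging to the curves $C_l$ with $l\neq i$. Then $C_i$ is generic over $\mathbf{k}_i$, so that:
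\begin{itemize}
\item[($*$)] $C_i$ lies in no proper closed subset defined over $\mathbf{k}_i$, and it is disjoint from those of codimension at least two.
\end{itemize}
The $C_i$ are smooth, connected and pairwise disjoint. We denote by $\Gamma_i$ the exceptional divisor over $C_i$, on the blow-up of any finite set of these curves which includes $C_i$. The system $|H-\Gamma_i|$ is base point free. For a big class $L$ on $Y$, set
\[
\tau_r(L):=\sup\{m\geq0\;|\;L-m(\Gamma_1+\dots+\Gamma_r)\text{ is pseudo-effective}\}.
\]

\begin{lem}\label{lem:one}
Let $Y'$ be the blow-up of $Y$ along finitely many curves $C_l$ with $l\neq i$. Let $M$ be a class on $Y'$ and let $0<m<\varepsilon$, with $M-\varepsilon H$ big.
\begin{enumerate}
\item The class $M-m\Gamma_i$ is big, and the image in $Y$ of the support of $N(M-m\Gamma_i)$ does not contain $C_i$.
\item We have $\vol(M)-\vol(M-m\Gamma_i)\geq e\,m^{e-1}(1-m/\varepsilon)\,P(M)\cdot C_i$.
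\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $M-mH$ is big, hence a positive combination of big integral classes. So it is represented by an effective $\R$-divisor $G$ whose components are defined over $\mathbf{k}_i$. Now $M-m\Gamma_i\equiv G+m(H-\Gamma_i)$, and $H-\Gamma_i$ is base point free. Thus $M-m\Gamma_i$ is big and $N(M-m\Gamma_i)\leq G$. We conclude by ($*$).

(2) We have $M-mH=(1-m/\varepsilon)M+(m/\varepsilon)(M-\varepsilon H)$. The subadditivity of $N$ gives $(1-m/\varepsilon)P(M)\preceq P(M-mH)$. As $C_i$ has class $H^{e-1}$, it is enough to prove that
\begin{equation}\label{eq:cond}
\vol(M)-\vol(M-m\Gamma_i)\geq e\,m^{e-1}\,P(M-mH)\cdot C_i .
\end{equation}
By continuity, we may assume that $m$ is rational and that $M$ is a $\Q$-divisor defined over $\mathbf{k}_i$.

By ($*$), the curve $C_i$ is not contained in $\mathbf{B}_+(M-mH)$, and the moving part of $|k(M-mH)|$ has no base point on $C_i$. By (V4), there are sections $w_1,\dots,w_{\rho_k}$ of $k(M-mH)$ with linearly independent restrictions to $C_i$, where $\rho_k/k\to P(M-mH)\cdot C_i$. Let $s_*$ be a section of $H$ not vanishing identically on $C_i$. Consider the following sections of $kM$:
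\[
w_l\cdot s_*^{\,km-|u|}\,s_{i,1}^{u_1}\cdots s_{i,e-1}^{u_{e-1}},\qquad1\leq l\leq\rho_k,\quad u\in\mathbf{N}^{e-1},\quad|u|<km.
\]
The $s_{i,1},\dots,s_{i,e-1}$ are regular parameters at the generic point of $C_i$. Hence no non-trivial linear combination of these sections vanishes to order $km$ along $C_i$. Therefore
\[
h^0(kM)-h^0(k(M-m\Gamma_i))\geq\rho_k\binom{km+e-2}{e-1}.
\]
Dividing by $k^e/e!$ and letting $k\to\infty$ gives \eqref{eq:cond}.
\end{proof}

\begin{prop}\label{prop:nagata}
Let $L$ be a big class on $Y$, and let $c>0$. Assume that $\vol(L')\leq c\deg L'$ whenever $0\preceq L'\preceq L$. Then
\[
\limsup_{r\to\infty}\ e\,r\,\tau_r(L)^{e-1}\leq c .
\]
\end{prop}

\begin{proof}
Define $m=m(r)>0$ by $e\,r\,m^{e-1}=c$. The set $K:=\{L'\;|\;0\preceq L'\preceq L\}$ is compact. Fix $\eta>0$. For $L'\in K$ and $0\leq j\leq r$, put
\begin{align*}
V_j(L')&:=\vol\big(L'-m(\Gamma_1+\dots+\Gamma_j)\big),\\
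\Psi(L',j)&:=V_j(L')-\Big(c\Big(1-\frac jr\Big)+\eta\Big)\deg L'-\eta\,\frac jr .
\end{align*}
We claim that $\Psi\leq\eta$ when $r$ is large.

Choose $a>0$ with $L\preceq aH$, and then $\varepsilon>0$ with $e\,\varepsilon\,a^{e-1}H^e<\eta$. Take $r$ so large that
\begin{equation}\label{eq:large}
m<\varepsilon\qquad\text{and}\qquad c\,(m/\varepsilon)\deg L<\eta .
\end{equation}
Let $(L',j)$ be a point where $\Psi$ attains its maximum, and suppose that $\Psi(L',j)>\eta$. By hypothesis $\Psi(-,0)\leq0$, so $j\geq1$. The class $M:=L'-m(\Gamma_1+\dots+\Gamma_j)$ has volume greater than $\eta$.

\emph{Step 1: $M-\varepsilon H$ is big.} By (V2) there is an ample class $A\preceq M$ on a modification with $A^e>\eta$. Since $A\preceq aH$ and both classes are nef, $A^{e-1}\cdot H\leq a^{e-1}H^e$. By (V3) and the choice of $\varepsilon$, the class $A-\varepsilon H$ is big. Hence so is $M-\varepsilon H$.

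\emph{Step 2: $N(M)=0$.} For each $i\leq j$, the class $M+m\Gamma_i$ comes from the blow-up of the other $j-1$ curves. By Step 1 it satisfies the hypothesis of Lemma \ref{lem:one}. So no component of $N(M)$ has an image containing one of $C_1,\dots,C_j$. This means that $N(M)$ is the pull-back of an effective $\R$-divisor $R$ on $Y$. The class $L'-R$ is the push-forward of $P(M)$, so it lies in $K$. Moreover
\[
V_j(L'-R)=\vol(P(M))=V_j(L').
\]
If $R\neq0$, then $\deg R>0$ and $\Psi(L'-R,j)>\Psi(L',j)$, which is impossible. Hence $R=0$.

\emph{Step 3: removing the last curve.} The class $M+m\Gamma_j$ is the push-forward of $M$ to the blow-up of $C_1,\dots,C_{j-1}$. By Step 2 its negative part vanishes. Its degree on $C_j$ is $\deg L'$. Lemma \ref{lem:one}(2) therefore gives
\[
V_{j-1}(L')-V_j(L')\geq\frac cr\Big(1-\frac m\varepsilon\Big)\deg L'.
\]
Using \eqref{eq:large}, we find
\[
\Psi(L',j-1)-\Psi(L',j)\geq\frac1r\Big(\eta-c\,\frac m\varepsilon\deg L'\Big)>0 .
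\]
This contradicts maximality, and the claim is proved.

The inequality $\Psi(L,r)\leq\eta$ reads $V_r(L)\leq\eta\,(\deg L+2)$. As $\eta$ was arbitrary, $V_r(L)\to0$. Whenever $\tau_r(L)>m$, the concavity in (V1) gives $V_r(L)\geq(1-m/\tau_r(L))^e\,\vol(L)$. Hence $\limsup\tau_r(L)/m(r)\leq1$.
\end{proof}

\subsection{A single curve}
A flag contains only one curve, so we have to merge $C_1,\dots,C_r$ into an irreducible one.

\begin{defn}
A \emph{framed curve} on $Y$ consists of an irreducible curve $C$, a smooth point $x\in C$, and a basis $g_1,\dots,g_{e-1}$ of $I_C/I_C^2$ at $x$. Let $s\in\cO_{Y,x}$ be non-zero, of order $j$ along $C$. Its class in $I_C^j/I_C^{j+1}$ is $\sum_{|u|=j}s_ug^u$, with $s_u\in\cO_{C,x}$. We let $u(s)\in\mathbf{N}^{e-1}$ be the lexicographically smallest $u$ with $s_u\neq0$, and we put $y(s):=\ord_x(s_{u(s)})$. Using local equations and linearity, we define $u(G)$ and $y(G)$ for every effective $\R$-divisor $G$.
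\end{defn}

\begin{prop}\label{prop:merge}
Let $L_1,\dots,L_k$ be big $\Q$-divisors on $Y$. Let $r=b^{e-1}$ for an integer $b\geq1$, and let $\eta>0$. There exist an integer $a\geq1$ and a framed curve on $Y$ such that, for every $L\in\{L_1,\dots,L_k\}$ and every effective $\Q$-divisor $G\sim_\Q L$,
\[
|u(G)|\leq\frac{\tau_r(L)}a,\qquad y(G)\leq(1+\eta)\,r\,a^{e-1}\deg L .
\]
The point $x$ can be chosen outside any given countable union of proper closed subsets of $Y$.
\end{prop}

\begin{proof}
\emph{Step 1: a cover of $Y$.} Let $h$ be the hyperplane class of $\mathbf{P}^{e-1}$. Choose forms $f_1,\dots,f_{e-1}$ of degree $b$ whose zero loci meet transversally in $r$ points $p_1,\dots,p_r$. For $l\gg0$, let $W\subset Y\times\mathbf{P}^{e-1}$ be cut out by $e-1$ sections of $H+lh$, general among those which restrict to $s_{i,1},\dots,s_{i,e-1}$ on each $Y\times\{p_i\}$.

The fibre of $W$ over $p_i$ is the transversal intersection $C_i$. So $W$ is smooth along this fibre, and $f_1,\dots,f_{e-1}$ generate its ideal locally. Elsewhere $W$ is smooth by Bertini's theorem. It is connected, being a complete intersection of ample divisors. Since $l\gg0$, the derivatives of the equations of $W$ in the directions of $\mathbf{P}^{e-1}$ are general at a chosen point of $C_i\times\{p_i\}$. Hence $W$ is a smooth variety of dimension $e$, and the projection $\pi\colon W\to Y$ is \'etale at the generic point of each $C_i\times\{p_i\}$.

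\emph{Step 2: the framed curve.} The divisor $A:=(H+ab\,h)|_W$ is very ample, and
\[
\pi^*L\cdot A^{e-1}=r\,a^{e-1}\deg L+O(a^{e-2})\qquad(a\to\infty).
\]
Fix $a$ such that this number is at most $(1+\eta)\,r\,a^{e-1}\deg L$ for all the given $L$. Let $\mathcal{U}\subset H^0(W,A)^{e-1}$ be the open set of tuples $g$ which cut out a smooth connected curve $C_g$ transversally. Choose a very general $g\in\mathcal{U}$ and a very general point $x'\in C_g$.

Then $\pi$ is finite and \'etale over a neighbourhood of $x:=\pi(x')$. Since $A$ is very ample, $C_g$ avoids the other points of $\pi^{-1}(x)$. So $C_g\to C:=\pi(C_g)$ is an isomorphism near $x$, and it identifies the two conormal bundles there. After trivialising $A$ near $x'$, the tuple $g$ frames $C$ at $x$. The point $x$ avoids any countable union of proper closed subsets fixed in advance.

\emph{Step 3: the bound on $y$.} Write $G=\frac1d\,\mathrm{div}(s)$ with $s\in H^0(Y,dL)$, and let $j$ be the order of $s$ along $C$. The conormal bundle of $C_g$ is the direct sum of $e-1$ copies of $\cO(-A)|_{C_g}$, given by $g$. So the coefficients $s_u$ of $\pi^*s$ are global sections of $(d\,\pi^*L-jA)|_{C_g}$. Hence $y(G)\leq\pi^*L\cdot C_g$, which is the required bound.

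\emph{Step 4: the bound on $|u|$.} We have $|u(G)|=j/d$. For fixed $L$, $d$ and $j$, consider the set of $g'\in\mathcal{U}$ for which some non-zero element of $\pi^*H^0(Y,dL)$ vanishes to order at least $j$ along $C_{g'}$. This set is closed, and it contains the very general point $g$. So it is all of $\mathcal{U}$.

Let $s_*$ be a section of $H$ vanishing identically on none of $C_1,\dots,C_r$. Put
\[
g(0):=(s_*f_1^a,\dots,s_*f_{e-1}^a),\qquad g(z):=(1-z)\,g(0)+z\,g\quad(z\in\mathbf{A}^1).
\]
The vanishing conditions are linear. Hence there is a non-zero rational map $z\mapsto s(z)\in H^0(Y,dL)$ such that $\pi^*s(z)$ vanishes to order at least $j$ along $C_{g(z)}$ for general $z$. After multiplying by a power of $z$, we may assume that $s(z)$ is regular and non-zero at $z=0$.

Let $\cO$ be the local ring of $W\times\mathbf{A}^1$ at the generic point of $C_i\times\{p_i\}\times\{0\}$, and let $J\subset\cO$ be the ideal generated by the entries of $g(z)$. These entries, together with $z$, form a system of parameters of the regular ring $\cO$, hence a regular sequence. So the successive quotients of the powers of $J$ are free over $\cO/J$, and $z$ is not a zero divisor on $\cO/J^j$. As $\pi^*s(z)\in J^j\cO[1/z]$, we get $\pi^*s(z)\in J^j$. Setting $z=0$, we see that $\pi^*s(0)$ lies in $(f_1^a,\dots,f_{e-1}^a)^j$ at the generic point of $C_i\times\{p_i\}$. By Step 1, $s(0)$ vanishes to order at least $aj$ along $C_i$. This holds for every $i\leq r$, so $aj/d\leq\tau_r(L)$.
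\end{proof}

\section{Limits of Newton-Okounkov bodies}\label{sec:limit}

We return to $X$ and $E$. The body $\Dh_E(D)$ has the same volume as the classical bodies, so upper bounds for the latter will be enough to prove Theorem \ref{thm:1}.

\begin{lem}\label{lem:vol}
For every big $\R$-divisor $D$, the set $\Dh_E(D)$ is compact and convex, of volume $\vol(D)/(2n)!$.
\end{lem}

\begin{proof}
For $\nu_E(D)\leq t\leq\mu_E(D)$, put $Q(t):=q(P(D_t))$. The function $\sqrt{Q(t)}=(\vol(D_t)/c_X)^{1/2n}$ is continuous and concave by (V1). Since $\Dn_E(D)$ is a convex polygon, $\Dh_E(D)$ is compact and convex. Applying \cite[Theorem 1]{Den} to $D_t$ gives $Q(t)=2\int_t^{\mu_E(D)}q(P(D_s),E)\,ds$. So the volume of $\Dh_E(D)$ is
\[
\frac{\kappa^{2n-2}}{(2n-2)!}\int_{\nu_E(D)}^{\mu_E(D)}Q(t)^{n-1}\,\frac{-Q'(t)}2\,dt
=\frac{c_X}{(2n-1)!}\cdot\frac{q(P(D))^n}{2n}=\frac{\vol(D)}{(2n)!}.\qedhere
\]
\end{proof}

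\begin{con}\label{con:flag}
Let $(C,x,g)$ be a framed curve on a modification $Y$ of $E$. Assume that $Y\to E$ is an isomorphism near $x$, and regard $C$ and $x$ as lying in $X$. Take a modification of $X$ which, over a neighbourhood of $x$, is the blow-up of $C$. Let $F_1$ be the strict transform of $E$. Over a small neighbourhood of $x$, the exceptional divisor cuts on $F_1$ a divisor $F_2\cong C\times\mathbf{P}^{e-2}$, with homogeneous coordinates $g_1,\dots,g_{e-1}$. For $1\leq i\leq e-2$, let $F_{2+i}\subset F_2$ be given by $g_1=\dots=g_i=0$. Let $F_{2n}$ be the point of the curve $F_e$ above $x$. Taking closures, we obtain an admissible flag with centre $x$.

Let $G_0$ be an effective divisor not containing $E$, and put $u=u(G_0|_Y)$ and $y=y(G_0|_Y)$. In the chart of the blow-up where the exceptional divisor is $g_{e-1}=0$, one reads off
\[
v(tE+G_0)=(t,\ t+|u|,\ u_1,\dots,u_{e-2},\ y).
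\]
So $v$ and $(t,u,y)$ are related by a fixed unimodular transformation. For $w>0$ we define
\[
\Lambda^w(v):=\big(t,\ w^{1/(e-1)}u,\ y/w\big).
\]
This linear map preserves the volume and the first coordinate, and $\Lambda^w(v(E))=(1,0,0)$.
\end{con}

\begin{prop}\label{prop:bounds}
Let $P_1,\dots,P_k$ be test divisors, and let $\eta>0$. There are a flag as in Construction \ref{con:flag} and a number $w>0$ with the following properties. The centre of the flag lies on no exceptional prime divisor other than $E$. For every $i$ and every $G\in\cG(P_i)$, the vector $\Lambda^w(v(G))=(0,u,y)$ satisfies
\[
|u|\leq(1+\eta)\,\kappa\sqrt{q(P_i)},\qquad y\leq(1+\eta)^3\,q(P_i,E).
\]
\end{prop}

\begin{proof}
Choose a modification $Y_0$ of $E$ on which all the $L_i:=(P_i)_{Y_0}$ are defined. Let $A$ be ample on $Y_0$, and put $\beta:=\gamma+\varepsilon A^{e-1}$. By \eqref{eq:PY}, we can take $\varepsilon>0$ so small that $\beta(L_i)\leq(1+\eta)\,q(P_i,E)$ for all $i$. Let $Y$, $H$ and $\lambda$ be given by Proposition \ref{prop:ci}. Then
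\begin{equation}\label{eq:deg}
\deg L_i\leq(1+\eta)^2\lambda\,q(P_i,E).
\end{equation}

Put $c_i:=c_X\,q(P_i)^{n-1}$. Let $L'\preceq L_i$ be a big class on $Y$, and let $L''\preceq L'$ be an ample class on a modification of $Y$. Propositions \ref{prop:hk} and \ref{prop:ci} give
\[
\vol(L'')\leq c_i\,(\gamma\cdot L'')\leq c_i\,\beta(L'')\leq\frac{c_i}\lambda\,H^{e-1}\cdot L''\leq\frac{c_i}\lambda\deg L' .
\]
By (V2), $L_i$ satisfies the hypothesis of Proposition \ref{prop:nagata} with $c=c_i/\lambda$. Note that $(c_i/e)^{1/(e-1)}=\kappa\sqrt{q(P_i)}$, because $e-1=2n-2$. Hence, for $r=b^{e-1}$ large enough,
\begin{equation}\label{eq:tau}
(\lambda r)^{1/(e-1)}\,\tau_r(L_i)\leq(1+\eta)\,\kappa\sqrt{q(P_i)}\qquad(1\leq i\leq k).
\end{equation}

Now let $a$ and the framed curve be given by Proposition \ref{prop:merge}. We choose $x$ so that $Y\to E$ and all the maps $X\dashrightarrow X_{P_i}$ are isomorphisms near $x$, and so that $x$ lies on no exceptional prime divisor other than $E$. Put $w:=\lambda\,r\,a^{e-1}$.

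Let $G\in\cG(P_i)$. Its strict transform on $X_{P_i}$ pulls back to an effective $\Q$-divisor on $Y$ which is $\Q$-linearly equivalent to $L_i$ and agrees with $G|_Y$ near $x$. By Proposition \ref{prop:merge}, the rescaled vector $(0,u,y)$ satisfies
\[
|u|\leq(\lambda r)^{1/(e-1)}\,\tau_r(L_i),\qquad y\leq(1+\eta)\,\lambda^{-1}\deg L_i .
\]
We conclude by \eqref{eq:tau} and \eqref{eq:deg}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
Let $P_1,P_2,\dots$ represent all classes of test divisors. Let $F^k_\bullet$ and $\Lambda_k$ be given by Proposition \ref{prop:bounds} for $P_1,\dots,P_k$ and $\eta=1/k$. Denote by $v^k$ the valuation of $F^k_\bullet$. Fix a big $\R$-divisor $D$, and set $K_k:=\Lambda_k(\Delta_{F^k_\bullet}(D))$. Each $K_k$ is a convex body of volume $\vol(D)/(2n)!$, contained in $[\nu_E(D),\mu_E(D)]\times\R_{\geq0}^{2n-1}$.

Let $G\equiv D$ be effective, and write $\Lambda_k(v^k(G))=(t,u,y)$. Let $D'$ be a $\Q$-divisor such that $D'-D_t$ is ample. By Lemma \ref{lem:red}, $P(D')\equiv P_i$ for an index $i$ depending only on $D'$. If $k\geq i$, the same lemma and Proposition \ref{prop:bounds} give
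\begin{equation}\label{eq:final}
|u|\leq(1+1/k)\,\kappa\sqrt{q(P(D'))},\qquad y\leq(1+1/k)^3\,q(P(D'),E).
\end{equation}
We can choose one $D'$ which works for all $t\in[0,\mu_E(D)]$. So the $K_k$ are uniformly bounded. By Blaschke's selection theorem, it suffices to show that the limit $K$ of any convergent subsequence is $\Dh_E(D)$. The volume is continuous on compact convex sets, so $K$ has volume $\vol(D)/(2n)!>0$.

Take $(t,u,y)\in K$ with $t<\mu_E(D)$, so that $D_t$ is big. Along the subsequence, this point is a limit of points $(t_k,u_k,y_k)=\Lambda_k(v^k(G_k))$ with $G_k\equiv D$ effective. Let $D'$ be a $\Q$-divisor with $D'-D_t$ ample. Then $D'-D_{t_k}$ is ample for large $k$, and \eqref{eq:final} gives in the limit
\[
|u|\leq\kappa\sqrt{q(P(D'))},\qquad y\leq q(P(D'),E).
\]
Let $D'$ tend to $D_t$. By the continuity of the positive part on the big cone, $(t,u,y)\in\Dh_E(D)$. The points with $t<\mu_E(D)$ are dense in $K$, hence $K\subset\Dh_E(D)$. By Lemma \ref{lem:vol}, these two convex bodies have the same positive volume. So they are equal.
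\end{proof}

\section{What a single flag can see}\label{sec:single}

For Theorem \ref{thm:2} we need a curve on which degrees are exactly proportional to $q(-,E)$, and not only approximately.

\begin{lem}\label{lem:chain}
There exist a prime divisor $E'\in|aE|$ for some $a\geq1$, a smooth projective variety $Y$ birational to $E'$, and a number $b>0$, with the following property. Through a very general point of $Y$ passes a chain of smooth subvarieties $Y=Z_1\supset Z_2\supset\dots\supset Z_e=C$, each a divisor in the preceding one, such that:
\begin{enumerate}
\item $\cO_{Z_{i-1}}(Z_i)$ has non-negative degree on $C$, for $2\leq i\leq e$;
\item for every test divisor $P$, the map $j_P\colon Y\dashrightarrow X_P$ is regular along $C$, and $j_P^*P$ has degree $b\,q(P,E)$ on $C$.
\end{enumerate}
If $E$ is exceptional, one can take $E'=E$.
\end{lem}

\begin{proof}
Suppose first that $q(E)<0$. Then $E$ is uniruled \cite[Proposition 4.7]{Bou}. Choose a modification $j\colon Y\to E$ on which the maximal rationally connected fibration \cite[Section IV.5]{Kol} is a morphism $f\colon Y\to B$ to a smooth projective variety. We have $\dim B\leq2n-2$. The general fibre is rationally connected, so holomorphic forms on $Y$ are pulled back from $B$. Hence $j^*\sigma^{n-1}=f^*\Omega$ for a form $\Omega$ on $B$. This form is non-zero, since $\sigma$ has rank $2n-2$ on a hyperplane. Thus $\dim B=2n-2$.

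Let $C$ be a very general fibre of $f$. Let $Z_i$ be the component containing $C$ of the preimage of a general complete intersection of codimension $i-1$ through the point $f(C)$. The degrees in (1) are zero. The indeterminacy loci of the countably many maps $j_P$ have codimension at least two, so they do not dominate $B$, and they miss $C$. After resolving $j_P$, formula \eqref{eq:PY} and integration along the fibres give
\[
q(P,E)=(j_P^*P\cdot C)\int_B\Omega\wedge\overline\Omega .
\]
This proves (2).

Suppose now that $q(E)\geq0$. Then $E$ is $q$-nef, hence nef on $X_E$. Every nef line bundle on an IHS manifold is semiample: this is the base point free theorem if its square is positive, and \cite[Theorem 1.1]{EM} if its square is zero. Choose $a$ such that $|aE|$ is base point free on $X_E$. The image of the associated morphism has dimension $2n$ if $q(E)>0$, and $n\geq2$ if $q(E)=0$. So a very general $Y\in|aE|$ on $X_E$ is smooth and irreducible. Let $E'$ be its strict transform on $X$.

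If $q(E)>0$, cut $Y$ successively with $2n-2$ very general members of $|aE|$. If $q(E)=0$, cut it with $n-1$ very general members of $|aE|$, and then with $n-1$ very general members of a very ample system $|A|$. In both cases we obtain a smooth curve. It avoids the countably many closed subsets of codimension at least two outside which the maps $X_E\dashrightarrow X_P$ are open embeddings. Let $C$ be one of its components, and let the $Z_i$ be the components of the successive intersections which contain $C$. Then (1) holds, because the systems are base point free.

In the first case the curve is connected. In the second its components are complete intersections in general fibres of a Lagrangian fibration, so they are numerically equivalent. Thus the class of $C$ is a positive multiple of $E^{2n-1}$, respectively of $E^nA^{n-1}$. By the polarised Fujiki relation, $P\cdot C$ is a fixed positive multiple of $q(E)^{n-1}q(P,E)$, respectively of $q(E,A)^{n-1}q(P,E)$. This proves (2).
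\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Take the chain of Lemma \ref{lem:chain} through a very general point $x$. The maps $Y\dashrightarrow E'$ and $X\dashrightarrow X_P$ are isomorphisms near $x$, and $x$ lies on no exceptional prime divisor other than $E'$. Let $F_i$ be the strict transform of $Z_i$ in $X$, and let $F_{2n}=\{x\}$. This is an admissible flag, and $v(E')=(1,0,\dots,0)$. The divisors $E$ and $E'$ have the same test divisors. In this proof $\cG(P)$ is taken with respect to $E'$.

\emph{The image of $p$ lies in the polygon.} Let $P$ be a test divisor and $G\in\cG(P)$. Pull back the strict transform of $G$ on $X_P$ to a neighbourhood of $C$ in $Y$. We compute $v(G)$ by subtracting $v_i(G)Z_i$ and restricting to $Z_i$, for $i=2,\dots,e$ in turn. The result is an effective $\Q$-divisor on $C$ whose multiplicity at $x$ is $v_{2n}(G)$. By Lemma \ref{lem:chain}, its degree is at most $b\,q(P,E)$. Hence $v_{2n}(G)\leq b\,q(P,E)$.

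Now let $G\equiv D$ be effective, with $t:=av_1(G)<\mu_E(D)$. Apply Lemma \ref{lem:red} to $E'$, and let $D'$ tend to $D_t$. We get $t\geq\nu_E(D)$ and $v_{2n}(G)\leq b\,q(P(D_t),E)$. Such vectors $v(G)$ are dense in $\Delta_{F_\bullet}(D)$. Therefore $p(\Delta_{F_\bullet}(D))\subset\Dn_E(D)$.

\emph{The face covers the polygon.} Let $P$ be a test divisor. On $X_P$ it is big and nef, hence semiample, and $P^{e}\cdot E'>0$. By Nakamaye's theorem \cite[Theorem 10.3.5]{Laz}, $\mathbf{B}_+(P)$ does not contain the strict transform of $E'$. As $x$ is very general, it does not contain $j_P(C)$ either. By (V4), the restrictions to $C$ of the sections of $kP$ form a space of dimension $k\,b\,q(P,E)-o(k)$. The non-zero elements of this space have that many distinct orders of vanishing at $x$, all at most $k\,b\,q(P,E)$. So the closure of $v(\cG(P))$ contains the vectors $(0,\dots,0,by)$ with $0\leq y\leq q(P,E)$.

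Let $\nu_E(D)<t<\mu_E(D)$. Then $q(P(D_t),E)>0$, because the polygon is convex with non-empty interior. Let $D'$ be a $\Q$-divisor close to $D_t$ such that $D_t-D'$ is ample. Then $P(D')$ is a test divisor. In particular $E'$ is not a component of $N(D')$, so $N(D')$ misses $x$. Choose an effective $A\equiv D_t-D'$ missing $x$. For $G\in\cG(P(D'))$, the divisor
\[
(t/a)E'+G+N(D')+A
\]
is effective of class $D$, and its valuation vector is $(t/a,0,\dots,0)+v(G)$. Letting $D'$ tend to $D_t$ and taking closures, we find that $(t/a,0,\dots,0,by)\in\Delta_{F_\bullet}(D)$ for all $(t,y)\in\Dn_E(D)$.

Since $p$ is injective on the plane $\{v_2=\dots=v_{2n-1}=0\}$, the theorem follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:3}}]
We have $q(L)=0$. For $l\gg0$ the divisor $D$ is effective with $q(D)>0$, hence big. Since $L$ is nef and $q(L,D_t)=(1-t)\,q(L,E)$, we have $\mu_E(D)=1$ and $P(D_1)=lL$. So the slice $\{t=1\}$ of $\Dh_E(D)$ is a segment. If $\Lambda(\Delta_{F_\bullet}(D))=\Dh_E(D)$, the slice $\{v_1=1\}$ of $\Delta_{F_\bullet}(D)$ is a segment too. It then contains only $O(k)$ points of $\frac1k\mathbf{Z}^{2n}$.

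On the other hand, a divisor $G\in|klL|$ does not contain $E$, because $q(L,G)=0$. So $v(E+\frac1kG)$ is a point of $\frac1k\mathbf{Z}^{2n}$ in that slice. The number of values of a flag valuation on the non-zero elements of a space of sections is the dimension of the space \cite[Section 1.1]{LM}. We thus obtain $h^0(X,klL)$ distinct points. This number grows like $k^n$, and $n\geq2$, a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $E$ be an ample prime divisor and $D=E$. The polygon is the triangle with vertices $(0,0)$, $(1,0)$, $(0,q(E))$, and $q(P(D_t))=(1-t)^2q(E)$. So $\Dh_E(E)$ is the pyramid with apex $(1,0,0)$ over the prism
\[
\{(0,u,y)\;|\;u\in\R_{\geq0}^{2n-2},\ |u|\leq\kappa\sqrt{q(E)},\ 0\leq y\leq q(E)\}.
\]
\end{ex}

The limit body can be curved even when the polygon is a rational triangle.

\begin{ex}
Let $X=S^{[2]}$, where $S$ is a K3 surface whose Picard group is generated by an ample class of square $2$. Let $H$ be the induced class on $X$, and $E$ the Hilbert-Chow divisor. Here $c_X=3$, so $\kappa=1$. We have $q(H)=2$, $q(E)=-8$ and $q(H,E)=0$. By \cite[Section 6]{Den}, $\mu_E(H)=1/2$ and $P(H-tE)=H-tE$ for $0\leq t\leq1/2$. Therefore
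\[
\Dh_E(H)=\{(t,u_1,u_2,y)\in\R^4_{\geq0}\;|\;y\leq8t,\ (u_1+u_2)^2+8t^2\leq2\}.
\]
Its volume is $\int_0^{1/2}8t\,(1-4t^2)\,dt=1/2$, in agreement with $H^4/4!=12/24$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{Bou} S. Boucksom, \emph{Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004).

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{CHPW} S. R. Choi, Y. Hyun, J. Park, J. Won, \emph{Okounkov bodies associated to pseudoeffective divisors}, J. Lond. Math. Soc. 97 (2018).

\bibitem{Dem} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. 37 (1993).

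\bibitem{Den} F. A. Denisi, \emph{Polygons of Newton-Okounkov type on irreducible holomorphic symplectic manifolds}, arXiv:2311.03295.

\bibitem{DHST} M. Dumnicki, B. Harbourne, T. Szemberg, H. Tutaj-Gasi\'nska, \emph{Linear subspaces, symbolic powers and Nagata type conjectures}, Adv. Math. 252 (2014).

\bibitem{ELMNP} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. 131 (2009).

\bibitem{EM} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{GHJ} M. Gross, D. Huybrechts, D. Joyce, \emph{Calabi-Yau manifolds and related geometries}, Springer, 2003.

\bibitem{Jow} S.-Y. Jow, \emph{Okounkov bodies and restricted volumes along very general curves}, Adv. Math. 223 (2010).

\bibitem{KK} K. Kaveh, A. G. Khovanskii, \emph{Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. 176 (2012).

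\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KLM} A. K\"uronya, V. Lozovanu, C. Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. 229 (2012).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{LX} B. Lehmann, J. Xiao, \emph{Positivity functions for curves on algebraic varieties}, Algebra Number Theory 13 (2019).

\bibitem{MZ} D. Matsushita, D.-Q. Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, Math. Res. Lett. 20 (2013).

\bibitem{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem{OAI} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

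\bibitem{Pop} D. Popovici, \emph{Volume and self-intersection of differences of two nef classes}, arXiv:1505.03457.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
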